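# A basis for the right quantum algebra with its Boson adjoined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han proved that the irreducible biwords form a basis of the right quantum algebra. We extend this basis to the algebra generated by the biletters together with the Boson series of the quantum MacMahon Master Theorem. For $q=1$ this algebra is isomorphic to Manin's Hopf envelope of the right quantum algebra, which therefore embeds in power series and in a skew field. For generic $q$ the answer is different: the Master Theorem generates all relations satisfied by the Boson. We also obtain a monomial basis of the Hopf envelope in every dimension, for all parameters, over every commutative ring.

## 1. Introduction

### 1.1. Setting

Let $k$ be a commutative ring, $r\ge2$, $[r]=\{1,\dots,r\}$, and let $q=(q_{ij})_{i<j}$ be a family of units of $k$. The *right quantum algebra* $R_q$ is generated by the *biletters* $X_{ia}$ ($i,a\in[r]$), with relations
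$$
X_{ja}X_{ia}=q_{ij}X_{ia}X_{ja}\qquad(i<j),
$$
$$
q_{ab}X_{jb}X_{ia}+X_{ja}X_{ib}=q_{ij}\,(X_{ia}X_{jb}+q_{ab}X_{ib}X_{ja})\qquad(i<j,\ a<b).
$$
Let $\widehat R_q$ be its completion with respect to degree. When all $q_{ij}$ are equal, this is the algebra of [FH]. When all $q_{ij}=1$, we write $q=1$ and drop the subscript.

The *Fermion* is $\mathrm{Ferm}(q)=\sum_{J\subseteq[r]}(-1)^{|J|}\det_q X_{JJ}$, the alternating sum of the principal quantum minors. The quantum MacMahon Master Theorem [GLZ, KP] says that the *Boson* $\mathrm{Bos}(q)\in\widehat R_q$ is its inverse. This is the only property of the Boson that we use.

The algebra $R_q$ is a bialgebra under the matrix coproduct. We write $H_q$ for its Hopf envelope, the universal Hopf algebra receiving a bialgebra map from $R_q$. It is Manin's universal quantum group of a skew polynomial ring [M].

### 1.2. Previous results

A *biword* is a word in the biletters. It is *irreducible* if it has no factor $X_{jb}X_{ia}$ with $j>i$ and $b\ge a$.

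- Foata and Han [FH] proved that the irreducible biwords form a basis of $R_q$ in the one-parameter case. Their "$1=q$" principle passes from $R$ to $R_q$ by rescaling biwords.
- Konvalinka and Pak [KP] extended the Master Theorem to several parameters. The theory of minors of right quantum matrices is developed in [M, CFR].
- Over an algebraically closed field, Raedschelders and Van den Bergh [RV1] proved that $H_q$ is finitely presented, contains $R_q$, and is a quasi-hereditary coalgebra whose monoidal category of comodules is independent of $q$. In [RV2] they gave an explicit basis of $H$ for $r=2$.
- Buzaglo and Rogalski [BR] gave an explicit presentation of $H_q$ for all $r$ in the one-parameter case.

These results do not determine the relations between the Boson and the biletters in $\widehat R_q$.

### 1.3. New results

For $I=\{i_1<\dots<i_m\}$ and $J=\{j_1<\dots<j_m\}$, define the *run*
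$$
\tbinom IJ=X_{i_mj_1}X_{i_{m-1}j_2}\cdots X_{i_1j_m},\qquad\text{and put }\ \Omega=\tbinom{[r]}{[r]}.
$$
The nonempty irreducible biwords are exactly the products $\binom{I_1}{J_1}\cdots\binom{I_m}{J_m}$ of nonempty runs satisfying
$$
\min I_t\le\max I_{t+1}.\tag{1}
$$
This factorization is unique. Its list of run lengths is the *shape* of the biword. The empty biword counts as one empty run, of shape $(0)$.

Introduce a new letter $B$. Consider words $W=\alpha_0B\alpha_1\cdots B\alpha_n$ whose *segments* $\alpha_j$ are irreducible biwords, possibly empty.

- $W$ is **reduced** if it has no factor $\Omega B$ or $B\Omega$.
- $W$ is **normal** if it is reduced and, for each $B$ with adjacent runs $\binom IJB\binom{I'}{J'}$,
$$
\max J^c\ge\min J'^c.\tag{2}
$$

Here $J^c=[r]\setminus J$. For $n=0$ both notions give the irreducible biwords.

**Theorem 1.** *Let $q=1$ and let $k$ be any commutative ring. The normal words, with $B=\mathrm{Bos}(1)$, form a basis of the subalgebra of $\widehat R$ generated by the biletters and the Boson. The substitution $X\mapsto1-X$ extends to an isomorphism from $H$ onto this subalgebra.*

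This is an analogue of the Magnus embedding of a free group ring into noncommutative power series.

Put $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. Call $q$ *generic* if no nonzero $d\in\mathbb Z^r$ with $\sum d_i=0$ satisfies $\prod_iq_{ij}^{d_i}=1$ for all $j$.

A single parameter that is not a root of unity is generic. Indeed, the equation for $j=1$ gives $d_1=0$, and consecutive equations give $d_j+d_{j+1}=0$. In particular, the setting $k=\mathbb Z[q,q^{-1}]$ of [FH] is generic.

**Theorem 2.** *Let $k$ be an integral domain and let $q$ be generic. The reduced words, with $B=\mathrm{Bos}(q)$, form a basis of the subalgebra of $\widehat R_q$ generated by the biletters and the Boson. Thus every relation among these generators follows from the relations of $R_q$ and*
$$
\mathrm{Ferm}(q)\,\mathrm{Bos}(q)=\mathrm{Bos}(q)\,\mathrm{Ferm}(q)=1.
$$

There are reduced words that are not normal. So the "same basis for all $q$" conclusion of [FH] fails once the Boson is adjoined. It does hold for the Hopf envelope.

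**Theorem 3.** *For every $k$ and $q$, the normal words, with $B=(\det_qX)^{-1}$, form a basis of $H_q$. If $k$ is a field, then $H_q$ embeds in a skew field, and $H$ is residually finite-dimensional.*

For $r=2$ and $q=1$ over a field, a basis of $H$ is in [RV2]. Over a field, the basis statement of Theorem 3 could presumably also be extracted from the filtration in [RV1]. To my knowledge, Theorems 1 and 2 and the second sentence of Theorem 3 are new even for $r=2$. The algebra generated by the biletters and the Boson is not determined here for non-generic $q\ne1$.

The main task is to prove linear independence inside power series. We evaluate a hypothetical relation in finite-dimensional modules where the Boson has a pole, and then extract the leading coefficient.

## 2. Minors, twisting and spanning

The identities in §2.1 and §2.2 are standard [M, CFR, RV1]. We derive them in the form we need.

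### 2.1. Minors at $q=1$

Let $e_1,\dots,e_r$ be the standard basis. Let $\psi_1,\dots,\psi_r$ be exterior variables commuting with all coefficients. For a matrix $M$, put
$$
M_i(z)=\sum_aM_{ia}z_a,\qquad \eta(z)=\sum_i\psi_iM_i(z).
$$
The entries of $M$ satisfy the relations of $R$ exactly when $[M_i(z),M_j(z)]=0$ identically in $z$, that is, when $\eta(z)^2=0$. Such a matrix is a *Manin matrix*. For example, $D-X$ is Manin for every scalar matrix $D$.

For a Manin matrix, $\eta(z_1)\cdots\eta(z_m)$ is alternating in the $z$'s. Write $\psi_I$ for the increasing product of the $\psi_i$, $i\in I$. Then
$$
\eta(e_{j_1})\cdots\eta(e_{j_m})=\sum_I\psi_I\,\xi_{IJ}(M),\qquad
\xi_{IJ}(M)=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)M_{i_{\pi(1)}j_1}\cdots M_{i_{\pi(m)}j_m}.
$$
With $\delta(M)=\xi_{[r][r]}(M)$, we have
$$
\eta(z_1)\cdots\eta(z_r)=\det(z_1,\dots,z_r)\,\psi_{[r]}\,\delta(M).\tag3
$$
For an invertible diagonal matrix $D$, expanding (3) gives
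$$
\delta(D-X)=\det D\,\sum_J(-1)^{|J|}\xi_{JJ}(D^{-1}X).\tag4
$$
In particular $\delta(1-X)=\mathrm{Ferm}(1)$.

For an irreducible biword $\alpha$ with runs $\binom{I_t}{J_t}$, put $\xi_\alpha(M)=\xi_{I_1J_1}(M)\cdots\xi_{I_mJ_m}(M)$. We omit the argument when $M=X$.

Define $\epsilon(I,I')\in\{0,\pm1\}$ by $\psi_I\psi_{I'}=\epsilon(I,I')\psi_{I\cup I'}$. Multiplying two products of $\eta$'s gives the Laplace expansion
$$
\sum_{I\sqcup I'=K,\ |I|=|J|}\epsilon(I,I')\,\xi_{IJ}\xi_{I'J'}=\epsilon(J,J')\,\xi_{K,J\cup J'}\qquad(|K|=|J|+|J'|).\tag5
$$

### 2.2. The Hopf envelope

Let $C_m=(\xi_{IJ})_{|I|=|J|=m}$. For the moment, define $H$ by freely adjoining to $R$ the entries of two-sided inverses $\bar C_m=(\bar\xi_{JI})$ of $C_1,\dots,C_r$. Put $B=\delta^{-1}$.

Equation (5) with $K=[r]$ gives
$$
\bar\xi_{JI}=\epsilon(I^c,I)\,\epsilon(J^c,J)\,B\,\xi_{I^cJ^c}.\tag6
$$
So $H$ is generated by the biletters and $B$.

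In matrix form, (5) reads $\mu(C_a\otimes1)(1\otimes C_b)=C_{a+b}\mu$, where $\mu$ is the integer matrix of exterior multiplication. Hence $\mu(1\otimes\bar C_b)(\bar C_a\otimes1)=\bar C_{a+b}\mu$, that is,
$$
\sum_{J\sqcup J'=K,\ |J|=|I|}\epsilon(J,J')\,\bar\xi_{J'I'}\bar\xi_{JI}=\epsilon(I,I')\,\bar\xi_{K,I\cup I'}.\tag7
$$

We check that $H$ is the Hopf envelope. The coproduct sends $\xi_{IJ}$ to $\sum_K\xi_{IK}\otimes\xi_{KJ}$, and the counit sends $C_m$ to the identity. Therefore both extend to $H$. For the same reason, any bialgebra map from $R$ to a Hopf algebra makes the $C_m$ invertible, so it extends uniquely to $H$.

It remains to construct an antipode. Equation (7) is (5) in $H^{\rm op}$. Thus $\bar C_1$ is a Manin matrix over $H^{\rm op}$, and by induction its matrices of minors are the $\bar C_m$. By (6), the transpose of $\bar C_m$ is $BC_{r-m}$ up to row and column signs and reindexing. So $\bar C_m$ is invertible over $H^{\rm op}$.

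Consequently $X\mapsto\bar C_1$ extends to a homomorphism $H\to H^{\rm op}$. It satisfies the antipode identities on the generators $X_{ia}$ and $B$, and hence everywhere.

### 2.3. Twisting

We use the cocycle twists of [AST]. Let $\sigma$ be the bicharacter of $\mathbb Z^r$ with $\sigma(e_j,e_i)=q_{ij}$ for $j>i$, and $\sigma(e_j,e_i)=1$ for $j\le i$. Grade $R$ and $H$ by $\deg X_{ia}=(e_i,e_a)$. For $x,y$ of degrees $(a,b)$ and $(a',b')$, put
$$
x*y=\sigma(a,a')\,\sigma(b,b')^{-1}\,xy.\tag8
$$
Twisting rescales each word by a unit, and it transforms presentations accordingly. This gives $(R,*)=R_q$ and $(\widehat R,*)=\widehat R_q$, which is the "$1=q$" principle.

Under these identifications the $\xi_{IJ}$ are the quantum minors, so $\mathrm{Ferm}(q)=\mathrm{Ferm}(1)$. Products of elements with degrees of the form $(a,a)$ are unchanged, so also $\mathrm{Bos}(q)=\mathrm{Bos}(1)$.

The cocycle twist $(H,*)$ is a Hopf algebra with the same coproduct. Put $e_I=\sum_{i\in I}e_i$. The twisted inverse relations say exactly that the elements $\sigma(e_I,e_I)\sigma(e_J,e_J)^{-1}\bar\xi_{JI}$ form the $*$-inverse of $C_m$. The universality argument of §2.2 therefore gives
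$$
H_q=(H,*).\tag9
$$

### 2.4. Spanning

Order the words in the $X_{ia}$ and $B$ by the following criteria, in turn:

1. the number of $B$'s;
2. the length;
3. the sequence of first indices, lexicographically;
4. the sequence of second indices, lexicographically.

In the last two comparisons, treat $B$ as $X_{00}$. This is a well-order compatible with concatenation. The largest word of $\xi_{IJ}$ is $\binom IJ$.

**Lemma 4.** *In $H$, every non-normal word is a linear combination of smaller normal words. In $\widehat R_q$, with $B=\mathrm{Bos}(q)$, every non-reduced word is a linear combination of smaller reduced words.*

*Proof.* The relations of $R_q$ have largest words $X_{jb}X_{ia}$ with $j>i$, $b\ge a$. The relations saying that $B$ is inverse to $\delta$, or to $\mathrm{Ferm}(q)$, have largest words $\Omega B$ and $B\Omega$. All these words occur with unit coefficients. The second statement follows by induction on the order.

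For the first, substitute (6) into (7) and cancel the initial $B$. We obtain a relation
$$
\sum_{J\sqcup J'=K}\pm\,\xi_{I'^cJ'^c}\,B\,\xi_{I^cJ^c}=(\text{terms without }B).
$$
Its largest word is $\binom{I'^c}{J'^c}B\binom{I^c}{J^c}$, where $J'$ consists of the $|I'|$ smallest elements of $K$. This word has coefficient $\pm1$. Every violation of (2) in a reduced word is a factor of this form, so induction applies again. ∎

## 3. Bridges

In §3 and §4, $k$ is an algebraically closed field and all products are untwisted. Fix a finite set $\mathcal D$ of invertible diagonal matrices, and put
$$
B_D=\delta(D-X)^{-1}\in\widehat R\qquad(D\in\mathcal D).
$$

A *label* is a pair $(D,w)$ with $D\in\mathcal D$ and $w\in(k^\times)^r$. A linear form $f$ is *admissible* for this label if
$$
f(w)=1,\qquad f(E^{-1}Dw)\ne1\quad\text{for all }E\in\mathcal D\setminus\{D\}.
$$
Since $E^{-1}Dw\ne w$, the admissible forms are Zariski dense in the affine hyperplane $f(w)=1$. In particular, they span $(k^r)^*$.

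### 3.1. Modules from quivers

Take a finite quiver with a finite-dimensional vector space at each vertex. Give each arrow $\gamma$ a vector $v_\gamma\in k^r$ and a linear map $T_\gamma(z)$ from its source to its target, depending linearly on $z\in k^r$. On the direct sum of the vertex spaces, define
$$
X_i(z)=\sum_\gamma v_\gamma(i)\,T_\gamma(z).
$$
Then
$$
[X_i(z),X_j(z)]=\sum_{\gamma,\gamma'}\bigl(v_\gamma(i)v_{\gamma'}(j)-v_\gamma(j)v_{\gamma'}(i)\bigr)T_\gamma(z)T_{\gamma'}(z).
$$
So we obtain an $R$-module whenever the following holds.

> **(Q)** For each pair of composable arrows, either $v_\gamma=v_{\gamma'}$, or $T_\gamma(z)T_{\gamma'}(z)=0$ for all $z$.

A *port* with label $(D,w)$ is a one-dimensional vertex $kp$ with a loop. The loop has vector $Dw$ and acts by $f(z)$, for some admissible $f$. We write $p^*$ for the coordinate functional of $p$.

A **short bridge** is a single port. It serves as both the left end and the right end.

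A **long bridge** has a shape $\lambda=(\lambda_1,\dots,\lambda_m)$, an optional left label $(D,w)$, and an optional right label $(D',w')$. Start with $c_t=\lambda_t$. Add one to $c_1$ if there is a left label, and add one to $c_m$ if there is a right label. We require $c_t\le r$.

The underlying quiver is a path $N_0\leftarrow N_1\leftarrow\dots\leftarrow N_L$, made of consecutive blocks of $c_1,\dots,c_m$ arrows. Adjacent blocks share an end vertex. Block $t$ depends on an alternating $c_t$-form $\omega_t$ and is
$$
k\leftarrow\Lambda^{c_t-1}k^r\leftarrow\dots\leftarrow\Lambda^1k^r\leftarrow k.
$$
Its maps are $y\mapsto z\wedge y$, except for the leftmost, which is $y\mapsto\omega_t(z\wedge y)$. If $c_t=0$, the block is a single vertex $k$ and $\omega_t=1$.

The arrows carry vectors $v_1,\dots,v_L$, from left to right, subject to these rules:

- Adjacent arrows in different blocks carry the same vector.
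- If there is a left label, then $v_1=Dw$ and $N_0$ is a port with that label.
- If there is a right label, then $v_L=D'w'$ and $N_L$ is a port with that label.

The $|\lambda|$ arrows that do not touch a port are called *inner*. Condition (Q) holds, because $z\wedge z=0$ within a block and the vectors agree in all other cases.

### 3.2. The functional of a bridge

Let $T(z)$ be the sum of the maps of the non-loop arrows. No such arrow joins two ports, and $T(z)^2p=0=p^*T(z)^2$ for each port $p$.

For a port with label $(D,w)$, put
$$
u_p=(1+T(w))p,\qquad u'_p=p^*(1+T(w)).
$$
We have $X_i(w)p=(Dw)_i\,u_p$ and $X_i(w)T(w)p=0$. The corresponding statements hold for $p^*$. Hence
$$
(D-X)_i(w)\,u_p=0=u'_p\,(D-X)_i(w)\qquad\text{for all }i.\tag{10}
$$
Using (3) with $w$ in the last or first position gives
$$
\delta(D-X)\,u_p=0=u'_p\,\delta(D-X).\tag{11}
$$

The *functional* of a bridge is $\varphi(x)=u'xu$ for $x\in R$. Here $u=u_p$ if the right end is a port $p$, and otherwise $u=1\in N_L$. Likewise $u'=u'_p$ if the left end is a port $p$, and otherwise $u'$ is the coordinate functional of $N_0$.

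For a list $\mathbf y$ of $|I|$ vectors, let $\Delta_I(\mathbf y)$ be the determinant of their coordinates indexed by $I$. Let $\mathbf e_J$ be the increasing list of the $e_j$, $j\in J$.

**Lemma 5.**

(a) *The functional of a long bridge of shape $\lambda$ kills all biwords of length less than $|\lambda|$. If $\alpha$ is irreducible of length $|\lambda|$, then $\varphi(\xi_\alpha)=0$ unless the shape of $\alpha$ refines $\lambda$. If $\alpha$ has shape $\lambda$, then*
$$
\varphi(\xi_\alpha)=\prod_t\Delta_{I_t}(\mathbf v_t)\,\omega_t(w,\mathbf e_{J_t},w').
$$
*Here $\mathbf v_t$ lists the vectors of the inner arrows of block $t$. The argument $w$ is present only for $t=1$ with a left label, and $w'$ only for $t=m$ with a right label.*

(b) *If a long bridge has labels $(D,w)$ and $(D,w')$ with $w,w'$ linearly independent, then $\varphi$ kills all minors of $D-X$ of size $r-1$.*

(c) *For a short bridge with label $(D,w)$ and form $f$,*
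$$
\varphi\bigl(\xi_{\{a\}^c\{b\}^c}(D-X)\bigr)=(-1)^{a+b}\,\frac{\det D}{D_{aa}}\,f(e_a)\,w_b.
$$

(d) *Take a long bridge of shape $(r-2)$, with labels $(D,w)$ and $(D',w)$, and with $\omega_1=\det$. Then $\varphi$ kills all biwords of length less than $r-1$. For $|I|=|J|=r-1$,*
$$
\varphi(\xi_{IJ})=\det(w,\mathbf e_J)\,\Delta_I\bigl(v_2,\dots,v_{r-1},(D'-D)w\bigr).
$$

*Proof.* (a) A biletter moves at most one step along the path, and all inner arrows must be crossed to get from $u$ to $u'$. So a biword of length $|\lambda|$ uses exactly the inner arrows.

The alternating sum in each minor produces a determinant of the vectors of the arrows it uses. If the minor crosses a boundary between blocks, this determinant has two equal columns. Finally, the composite of the maps in block $t$ is $\omega_t$.

(b) We have $\Lambda^{r-1}k^r=w\wedge\Lambda^{r-2}k^r+\Lambda^{r-2}k^r\wedge w'$. Form $\eta$ from $D-X$. Each product of $r-1$ factors $\eta(z)$ is then a combination of products that begin with $\eta(w)$ or end with $\eta(w')$. Apply (10).

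(c) Here $D-X$ acts as the scalar matrix $D(1-wf)$. Since $f(w)=1$, the adjugate of $1-wf$ is $wf$.

(d) Shorter biwords cannot cross the inner arrows. Those of length $r-2$ contribute a factor $\det(w,\dots,w)=0$. In length $r-1$, only the paths $N_r\to N_1$ and $N_{r-1}\to N_0$ contribute. They give
$$
\det(w,\mathbf e_J)\Delta_I(v_2,\dots,v_r)+\det(\mathbf e_J,w)\Delta_I(v_1,\dots,v_{r-1}).
$$
In the second term, move $w$ to the front and $v_1$ to the end. This costs the sign $(-1)^{r-1}(-1)^{r-2}=-1$. Now use $v_r-v_1=(D'-D)w$. ∎

## 4. Gluing bridges

**Proposition 6.** *Suppose that a finite sum of terms*
$$
x_0B_{E_1}x_1\cdots B_{E_m}x_m\qquad(x_j\in R,\ E_j\in\mathcal D,\ m\le n)
$$
*vanishes in $\widehat R$. Fix labels $\ell_j=(D_j,w_j)$ for $1\le j\le n$. For $0\le j\le n$, let $\varphi_j$ be the functional of a bridge with left label $\ell_j$ and right label $\ell_{j+1}$, where $\ell_0$ and $\ell_{n+1}$ are absent. Then*
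$$
\sum\varphi_0(x_0)\cdots\varphi_n(x_n)=0,
$$
*where the sum is over the terms with $m=n$ and $(E_1,\dots,E_n)=(D_1,\dots,D_n)$.*

*Proof.*

**Step 1: evaluation.** The relation holds in every finite-dimensional $R$-module, over any extension field, in which all the $\delta(D-X)$ are invertible. To see this, replace $X$ by $\tau X$. The left side becomes a matrix of rational functions of $\tau$, regular at $0$ and at $1$. Its Taylor series at $0$ vanishes, so it vanishes at $1$.

**Step 2: a deformation.** Let $N=N^{(0)}\oplus\dots\oplus N^{(n)}$ be the direct sum of the bridges. For each label $\ell=(D,w)$ that occurs, let $P_\ell$ be the span of the ports with that label. Choose $Z_\ell\in GL(P_\ell)$ and extend it by zero on the other vertices. Choose a linear form $h_\ell$ with $h_\ell(w)=1$. Put
$$
X^s_i(z)=X_i(z)-s\sum_{\ell=(D,w)}(Dw)_i\,h_\ell(z)\,Z_\ell.
$$
This adds arrows between ports with the same label. Every arrow touching a port labelled $(D,w)$ still has vector $Dw$. So (Q) holds, and $X^s$ defines an $R$-module over $k(s)$.

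**Step 3: the pole.** Fix $D\in\mathcal D$ and put $\delta^s=\delta(D-X^s)$. Let $P$ be the sum of the $P_\ell$ whose label has first component $D$. Let $Z=\bigoplus Z_\ell$ on $P$, and let $N'$ be the sum of all other vertex spaces. Define
$$
U:P\to N,\quad p\mapsto u_p,\qquad\qquad U':N\to P,\quad x\mapsto\sum_pu'_p(x)\,p,
$$
where $p$ runs over the ports in $P$. Then $N=UP\oplus N'$ and $U'|_P=\mathrm{id}$. By (11), $U'\delta^0=0$.

We claim that
$$
\delta^sU=s\,\det(D)\,Z.\tag{12}
$$
Let $p$ have label $\ell=(D,w)$, and put $y=Z_\ell p$. Write $\hat v=\sum_i v_i\psi_i$ for $v\in k^r$, and form $\eta$ from $D-X^s$. The vector $T(w)p$ has no component at a port, so (10) gives
$$
\eta(w)u_p=s\,\widehat{Dw}\,y.
$$
All arrows leaving $P_\ell$ have vector $Dw$. Hence $\eta(z)y-\widehat{Dz}\,y$ is divisible by $\widehat{Dw}$. Since $\widehat{Dw}^{\,2}=0$, it follows that
$$
\eta(z_1)\cdots\eta(z_{r-1})\eta(w)u_p=s\,\widehat{Dz_1}\cdots\widehat{Dz_{r-1}}\,\widehat{Dw}\,y.
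$$
By (3), this proves (12).

The operator $\delta^0$ is block triangular with respect to the vertices. At a non-port, its diagonal block is the scalar $\det D$. At a port with label $(E,w)$ and form $f$, it is
$$
\det D\,\bigl(1-f(D^{-1}Ew)\bigr).
$$
By admissibility, all diagonal blocks belonging to $N'$ are invertible. So $\delta^0$ is injective on $N'$, and $N=P\oplus\delta^0N'$.

Define $C(s)$ by $C(s)U=\det(D)Z$ and $C(s)|_{N'}=\delta^s|_{N'}$. It is polynomial in $s$, and $C(0)$ is invertible. By (12),
$$
\delta^s=C(s)\circ(s\,\mathrm{id}_{UP}\oplus\mathrm{id}_{N'}).
$$
Thus $\delta^s$ is invertible over $k(s)$, and $s(\delta^s)^{-1}$ is regular at $s=0$. Its value there kills $\delta^0N'$ and sends $y\in P$ to $\det(D)^{-1}UZ^{-1}y$. This value is therefore
$$
\rho_D=U\Bigl(\bigoplus_\ell Y_\ell\Bigr)U',\qquad Y_\ell=\det(D)^{-1}Z_\ell^{-1}.
$$

**Step 4: extraction.** Evaluate the relation at $X^s$, multiply by $s^n$, and set $s=0$. We obtain
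$$
\sum_{\text{terms with }m=n}x_0\rho_{E_1}x_1\cdots\rho_{E_n}x_n=0\quad\text{in }\operatorname{End}N,\tag{13}
$$
where $R$ acts by the undeformed action. This identity is polynomial in the $Y_\ell$ and holds for all invertible $Y_\ell$. Hence it holds for all $Y_\ell\in\operatorname{End}P_\ell$.

Let $p_j^-$ be the right port of $N^{(j-1)}$, and let $p_j^+$ be the left port of $N^{(j)}$. Both have label $\ell_j$. Choose
$$
Y_\ell=\sum_{j:\ \ell_j=\ell}p_j^-\,(p_j^+)^*.
$$
Writing $\varphi_j(x)=u'_jxu_j$, we get $\rho_D=\sum_{j:\,D_j=D}u_{j-1}u'_j$.

Apply (13) to $u_n$ and pair with $u'_0$. Elements of $R$ preserve each $N^{(j)}$. The operator $\rho_D$ maps $N^{(j)}$ into $N^{(j-1)}$ if $D=D_j$, and kills it otherwise. So exactly the asserted sum remains. ∎

## 5. Proofs of Theorems 1 and 3

### 5.1. Independent polynomials

Fix $n$ and the shapes of the $n+1$ segments. Number all runs of a word with these shapes from left to right, as $\binom{I_t}{J_t}$. Give run $t$ a list $\mathbf v_t$ of $|I_t|$ vector variables and a list $\mathbf w_t$ of $r-|J_t|$ vector variables. All these variables are distinct, apart from the following identifications:

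- If runs $t$ and $t+1$ lie in the same segment, the last vector of $\mathbf v_t$ is the first vector of $\mathbf v_{t+1}$.
- If they are separated by a $B$, the last vector of $\mathbf w_t$ is the first vector of $\mathbf w_{t+1}$.

**Lemma 7.** *As $W$ ranges over the normal words with the given shapes, the polynomials*
$$
G_W=\prod_t\Delta_{I_t}(\mathbf v_t)\,\Delta_{J_t^c}(\mathbf w_t)
$$
*are linearly independent.*

*Proof.* We use the familiar leading-monomial argument of standard monomial theory. Take a lexicographic order in which vectors occurring further left have priority. Within a $v$-vector, order the coordinates by $v(r)>\dots>v(1)$. Within a $w$-vector, use $w(1)>\dots>w(r)$.

The leading monomial of $G_W$ assigns the elements of $I_t$ in decreasing order to the vectors of $\mathbf v_t$. It assigns the elements of $J_t^c$ in increasing order to the vectors of $\mathbf w_t$. The monomial records the multiset of indices assigned to each vector.

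If a $v$-vector is shared by several consecutive runs, its indices, read from left to right, are weakly increasing by (1). The indices of a shared $w$-vector are weakly decreasing by (2). So the leading monomial determines all $I_t$ and $J_t$, and hence $W$. ∎

### 5.2. Independence in power series

Call a segment $\alpha_j$ *special* if $0<j<n$ and it is a single run of length $r-1$. For every non-special segment of a reduced word, a long bridge of its shape exists, with a label at each end adjacent to a $B$. Indeed, the requirement $c_t\le r$ can fail only for a special segment or for a run $\Omega$ next to a $B$.

**Proposition 8.** *Over any field, the series*
$$
\xi_{\alpha_0}(1-X)\,\mathrm{Bos}(1)\,\xi_{\alpha_1}(1-X)\cdots\mathrm{Bos}(1)\,\xi_{\alpha_n}(1-X),
$$
*indexed by the normal words $\alpha_0B\alpha_1\cdots B\alpha_n$, are linearly independent in $\widehat R$.*

*Proof.* We may assume that $k$ is algebraically closed. Take $\mathcal D=\{1\}$. Suppose there is a nontrivial relation with coefficients $c_W$, and let $n$ be the largest number of $B$'s in a word occurring in it.

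For a word with $n$ letters $B$, let $S(W)$ be the set of indices of its special segments. Among these words with $c_W\ne0$, choose $W^0$ by the following criteria, in turn:

1. $|S(W^0)|$ is minimal;
2. the length is maximal;
3. the number of runs is maximal.

Put $S=S(W^0)$. Apply Proposition 6 with a short bridge at each $j\in S$, so that $w_j=w_{j+1}$ there. At each other $j$, use a long bridge with the shape of the $j$-th segment of $W^0$. If such a bridge has two labels, take $w_j$ and $w_{j+1}$ linearly independent.

Consider a word $W$ that makes a nonzero contribution. By Lemma 5(b), $S(W)\subseteq S$, so $S(W)=S$. Next,
$$
\xi_\alpha(1-X)=\pm\xi_\alpha+(\text{terms of lower degree}).
$$
By Lemma 5(a), each segment of $W$ is therefore at least as long as the corresponding segment of $W^0$. Maximality forces equal lengths. By Lemma 5(a) again, the shapes of $W$ refine those of $W^0$. Maximality forces equal shapes.

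In each block of a long bridge, let $\omega_t$ be the determinant of its $c_t$ arguments together with $r-c_t$ new vectors. Then
$$
\omega_t(w,\mathbf e_{J_t},w')=\pm\Delta_{J_t^c}(\mathbf w_t),
$$
where $\mathbf w_t$ lists $w$, the new vectors, and $w'$, omitting absent labels.

The resulting identity is linear in the form $f$ of each short bridge. Admissible forms span $(k^r)^*$, so it holds for arbitrary $f$. Substitute $f=\det(\,\cdot\,,\mathbf v_t)$. By Lemma 5(c), the factor of that bridge becomes $\pm\Delta_{I_t}(\mathbf v_t)\Delta_{J_t^c}(w_j)$.

We obtain $\sum\pm c_WG_W=0$, summed over the words with the shapes of $W^0$. The signs do not depend on the vectors. This identity holds for a Zariski dense set of values of the vectors, so it is a polynomial identity. That contradicts Lemma 7. ∎

### 5.3. The bases and the embedding

Each matrix $C_m(1-X)$ has constant term the identity, so it is invertible over $\widehat R$. Thus $X\mapsto1-X$ extends to a homomorphism $\iota:H\to\widehat R$. By (4), $\iota(B)=\mathrm{Bos}(1)$.

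For a normal word $W$, put $\widetilde W=\xi_{\alpha_0}B\xi_{\alpha_1}\cdots B\xi_{\alpha_n}\in H$. By Lemma 4,
$$
\widetilde W=\pm W+(\text{smaller normal words}).
$$
So both families span $H$, and one is a basis if and only if the other is.

Over a field, Proposition 8 says that the $\iota(\widetilde W)$ are independent. Hence the normal words form a basis and $\iota$ is injective.

Over $\mathbb Z$, the normal words span, and they are independent because they are so over $\mathbb Q$. Base change gives the basis of $H$ over every $k$. Twisting only rescales words by units, so (9) gives the basis of $H_q$. In particular, the irreducible biwords are a basis of $R$ over $\mathbb Z$.

To prove that $\iota$ is injective over every $k$, let $A$ be the $\mathbb Z$-span of finitely many normal words. Consider the maps
$$
\iota_m:A\to R_{\mathbb Z}/(\text{degree}>m)
$$
between free abelian groups of finite rank. For some $m$, this map is injective over $\mathbb Q$, and hence modulo all but finitely many primes. By the field case, increasing $m$ makes it injective modulo those primes as well. It is then split injective, so it stays injective after tensoring with $k$.

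Finally, substituting $1-X$ for $X$ in a normal word $W$ gives $\pm W$ plus smaller words. The resulting elements therefore form another basis of $H$. Their images under $\iota$ are the normal words in $X$ and $\mathrm{Bos}(1)$. This proves Theorem 1 and the first statement of Theorem 3.

### 5.4. The remaining statements of Theorem 3

Let $k$ be a field. The maps $H\to R/(\text{degree}>m)$ induced by $\iota$ separate points. So $H$ is residually finite-dimensional.

The relations of $R$ are Lie relations, so $R$ is a universal enveloping algebra, as noted in [CFR]. By Cohn's theorem [C], every universal enveloping algebra over a field embeds in a skew field. Let $F$ be such a skew field generated by $R$; then $k$ is central in $F$.

Send a series $\sum x_m$, with $x_m$ of degree $m$, to $\sum x_m\tau^m$. This embeds $\widehat R$, and hence $H$, in the skew field $F'=F((\tau))$.

Let $Q$ be the twisted group algebra of $\mathbb Z^{2r}$ for the bicharacter in (8), with basis $(y^g)$. By (9), the map $x\mapsto x\otimes y^{\deg x}$ embeds $H_q$ in $F'\otimes_kQ$. This is an iterated skew Laurent polynomial ring over a skew field. It is therefore a Noetherian domain and has a skew field of fractions. ∎

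## 6. Proof of Theorem 2

Lemma 4 gives spanning, using only the stated relations. For independence, we may replace $k$ by the algebraic closure of its fraction field.

Give $X_{ia}$ the *weight* $e_i-e_a$, and give $B$ weight $0$. Suppose that there is a nontrivial relation among reduced words. Taking a weight component, we may assume that all its words have the same weight $d$.

Put $\chi(a,b)=\sigma(a,b)/\sigma(b,a)$. Genericity says that $a\mapsto\chi(a,\cdot)$ is injective on the vectors in $\mathbb Z^r$ with coordinate sum zero.

**Step 1: untwisting.** Write $\mathrm{Bos}=\sum_c\mathrm{Bos}_c$, where $\mathrm{Bos}_c$ has degree $(c,c)$. Consider $\alpha_0*\mathrm{Bos}*\alpha_1*\cdots*\mathrm{Bos}*\alpha_m$, and let $b_j$ be the weight of $\alpha_0\cdots\alpha_{j-1}$.

By (8), the component $\mathrm{Bos}_c$ of the $j$-th Boson acquires the factor
$$
\sigma(b_j,c)\,\sigma(c,d-b_j)=\chi(b_j,c)\,\sigma(c,d).
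$$
Pairs of Bosons contribute no factor. By (4), the value of the word is thus a nonzero scalar multiple of the untwisted product
$$
\alpha_0B_{D_1}\alpha_1\cdots B_{D_m}\alpha_m,\qquad (D_j)_{ii}^{-1}=\chi(b_j,e_i)\,\sigma(e_i,d).\tag{14}
$$
Let $\mathcal D$ be the finite set of matrices that occur. By genericity, the sequence $(D_1,\dots,D_m)$ and the sequence of segment weights determine each other.

Let $n$ be the largest number of $B$'s in the relation. Fix a sequence $(D_1,\dots,D_n)$ that occurs, with segment weights $d_0,\dots,d_n$. Let $V_j$ be the span of the irreducible biwords of weight $d_j$ that do not begin with $\Omega$ if $j>0$, and do not end with $\Omega$ if $j<n$. The terms with the chosen sequence define a nonzero tensor
$$
\Theta\in V_0\otimes\dots\otimes V_n.
$$
By Proposition 6, $\varphi_0\otimes\dots\otimes\varphi_n$ kills $\Theta$ whenever the bridges have matching labels $(D_j,w_j)$.

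**Step 2: the vectors in the labels need not match.** Conjugate a bridge by an invertible diagonal matrix $g$. That is, replace each $v_\gamma$ by $gv_\gamma$ and each $T_\gamma(z)$ by $T_\gamma(g^{-1}z)$. After a change of basis in the exterior powers, this is again a bridge, with each label $(D,w)$ replaced by $(D,gw)$.

On $V_j$, this multiplies the functional by the nonzero scalar $g^{d_j}$. Diagonal matrices act transitively on $(k^\times)^r$, so we can match the labels successively from left to right.

Hence the $\varphi_j$ may be chosen independently, subject only to having the prescribed matrices in their labels. It now suffices to show that these functionals separate the points of each $V_j$. That forces $\Theta=0$, a contradiction.

**Step 3: separation.** Let $0\ne x\in V_j$. Put $D=D_j$ if $j>0$, and $D=0$ if $j=0$.

By (11), all our functionals kill $\delta(D_j-X)R$ if $j>0$, and $R\,\delta(D_{j+1}-X)$ if $j<n$. These determinants have weight zero and largest word $\Omega$. So, modulo these subspaces, each basis biword $\alpha$ of $V_j$ satisfies
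$$
\xi_\alpha(D-X)\equiv\pm\alpha+(\text{smaller basis biwords of }V_j).
$$
We may therefore replace $x$ by a combination $y=\sum c_\alpha\xi_\alpha(D-X)$ with not all $c_\alpha$ zero.

Choose $\alpha$ with $c_\alpha\ne0$ of maximal length, and then with the most runs. If $0<j<n$ and $D_j=D_{j+1}$, make this choice among the non-special biwords only, provided that one occurs. There are three cases.

*Case 1: the chosen $\alpha$ is not special.* Use a long bridge of its shape, with independent label vectors if there are two labels. Any special biwords excluded from the choice contribute zero, by Lemma 5(b).

By Lemma 5(a), only biwords with the shape of $\alpha$ contribute. Choose the $\omega_t$ as in Proposition 8. Then $\varphi(y)$ is a nontrivial combination of the polynomials of Lemma 7 for $n=0$. So it is nonzero for a suitable bridge.

*Case 2: $D_j=D_{j+1}$ and only special biwords occur.* Then $d_j=0$, so $y$ is a combination of principal minors of $D-X$ of size $r-1$. By Lemma 5(c), a short bridge gives
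$$
\varphi(y)=\sum_ac'_a\,f(e_a)\,w_a,
$$
with not all $c'_a$ zero. All $w_a$ are nonzero, and the admissible forms span $(k^r)^*$. So this is nonzero for some admissible $f$.

*Case 3: $D_j\ne D_{j+1}$ and the chosen $\alpha$ is special.* Write $\alpha=\binom{\{a\}^c}{\{b\}^c}$. Its weight is $d_j=e_b-e_a\ne0$, and it is the only special biword of this weight. By the choice of $\alpha$, all other biwords that occur have length less than $r-1$. The bridge of Lemma 5(d) therefore gives
$$
\varphi(y)=\pm c_\alpha\,w_b\,\Delta_{\{a\}^c}\bigl(v_2,\dots,v_{r-1},(D_{j+1}-D_j)w\bigr).
$$

By (14), $(D_j)_{ii}/(D_{j+1})_{ii}=\chi(d_j,e_i)$. Since $\chi(d_j,d_j)=1$, this ratio is the same at $i=a$ and at $i=b$. So the two matrices differ at some index other than $a$.

Thus $(D_{j+1}-D_j)w$ has a nonzero coordinate in $\{a\}^c$. The vectors $v_2,\dots,v_{r-1}$ are free, so they can be chosen to make $\varphi(y)\ne0$.

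The functionals therefore separate each $V_j$, and Theorem 2 follows. ∎
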